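\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\Mc}{M_X^{\rm cut}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{A sum rule for the hadronic invariant mass spectrum in inclusive
charmless semileptonic $B$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a sum rule for one helicity component of the hadronic invariant mass
spectrum in $\bar B\to X_u\ell\bar\nu$, taken at fixed $E_X+|{\bf P}_X|$.
At zeroth order in $\alpha_s$ it is exact to all orders of the operator product
expansion: the $b$ quark mass and every power correction drop out. It can be
measured with a bounded weight on events below the charm threshold. We obtain in
closed form the order-$\alpha_s$ correction and the dimension-six four-quark
correction. The resulting determination of $|V_{ub}|$ needs no input from
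$B\to X_s\gamma$, and the exponent of its dependence on $m_b$ is about $0.1$,
against $5$ for the total width. The remaining uncertainties are discussed.
\end{abstract}

\maketitle

\section{Introduction}

The Cabibbo-Kobayashi-Maskawa matrix element $V_{ub}$ fixes one side of the
unitarity triangle, and its value is still unsettled. The inclusive and exclusive
averages, $(4.06\pm0.16)\times10^{-3}$ and $(3.43\pm0.12)\times10^{-3}$, differ
by about three standard deviations \cite{belle2}. An inclusive method that does
not share the hadronic inputs of the present ones would help to locate the cause.

A cut $M_X<\Mc\le M_D$ on the hadronic invariant mass removes the charm
background \cite{mx}, but makes the width depend on the distribution (or shape)
function of the $b$ quark \cite{shape}. Jin \cite{jin} estimated a theoretical
error of $16\%$ on $|V_{ub}|$ for $\Mc=1.8$ GeV. He traced it mainly to the mean
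value of the distribution function, that is, to $m_b$.

The theory has since advanced considerably. Subleading shape functions and power
corrections are included in the frameworks of Refs.~\cite{blnp,ggou}, and flexible
parametrizations are available \cite{flex}. The partonic structure functions are
now known through order $\alpha_s^3$ \cite{n3lo}, and the dimension-five
coefficients through order $\alpha_s$ \cite{cgn}. Belle II quotes a theoretical
error of $2\%$ for a nearly inclusive measurement, which requires the subtraction
of a large charm background \cite{belle2}. In all these calculations $m_b$ and the
hadronic matrix elements enter at lowest order and must be supplied or fitted.

Several methods remove part of this dependence. Weighted relations to
$B\to X_s\gamma$ eliminate the leading shape function \cite{weights}, and Lee
\cite{lee} extended them to the first subleading order. Cuts on $q^2$ restore the
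local expansion \cite{bll}, but keep its power corrections and raise the
dependence on $m_b$ to about the tenth power \cite{blnp}. Closest to the present
work is a later sum rule of Jin \cite{jinsr}, who used $b$ number conservation
to eliminate $m_b$. It holds at leading twist and has power corrections.

In this paper we construct a weighted width, supported below $\Mc$, for which the
cancellation holds to all orders in $1/m_b$. It is obtained by selecting one
transverse helicity and integrating over $M_X^2$ at fixed $E_X+|{\bf P}_X|$.
Hadronic parameters then appear in the operator product expansion (OPE) only
multiplied by $\alpha_s$. The mechanism is that of light-front current algebra
\cite{lf}. Related sum rules for heavy quarks were given in Ref.~\cite{hqsr}.
Another relative is Adler's sum rule \cite{adler} for $W_2$ at fixed $q^2$; the
independence of that moment of several heavy-quark parameters is visible in
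Eq.~(18) of Ref.~\cite{ggou}. We have not found the present sum rule, or a
determination of $|V_{ub}|$ with this all-order property, in the literature.

Section II derives the sum rule. In Sec.~III we calculate the radiative and
four-quark corrections. The weighted width and the uncertainties in $|V_{ub}|$ are
studied in Sec.~IV, and Sec.~V contains our conclusions.

\section{Theoretical Method}

We work in the rest frame of the $B$ meson, of mass $M$ and velocity $v$, with
the third axis along the hadronic momentum. Lepton and $u$ quark masses and
electroweak corrections are neglected. For any vector we write
$a_\pm=a^0\mp a^3$ and $\tilde a=a^1+ia^2$. Then $P_\pm=E_X\mp|{\bf P}_X|$,
\begin{equation}
M_X^2=P_+P_-\,,\qquad q^2=(M-P_+)(M-P_-)\,,
\end{equation}
where $q$ is the momentum of the lepton pair. At fixed $P_-$ the mass cut reads
\begin{equation}
P_+<\Delta\equiv(\Mc)^2/P_-\,.
\end{equation}
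We take $\Mc<P_-<M$, so that $\Delta<P_-$.

For the current $J^\mu=\bar u\gamma^\mu P_Lb$, with $P_L=(1-\gamma_5)/2$, the
hadronic tensor is $W^{\mu\nu}=-{\rm Im}\,T^{\mu\nu}/\pi$, where
\begin{equation}
T^{\mu\nu}=-\frac{i}{2M}\int d^4x\,e^{-iq\cdot x}
\langle B|T\,J^{\mu\dagger}(x)J^\nu(0)|B\rangle\,.
\end{equation}
In terms of the usual structure functions \cite{ope}, define
$h_\mp=2(W_1\pm|{\bf q}|W_3)$ and $h_0=2(W_1+{\bf q}^2W_2/q^2)$. These are twice
the diagonal helicity components of $W^{\mu\nu}$ and are nonnegative. The
standard triple differential rate takes the form
\begin{equation}
\frac{d^3\Gamma}{dP_+dP_-dc}=\frac{G_F^2|V_{ub}|^2}{128\pi^3}\,q^2(P_--P_+)^2
\left[(1+c)^2h_-+(1-c)^2h_++2(1-c^2)h_0\right],
\label{rate}
\end{equation}
with $c$ defined by $E_\ell=(q^0+c|{\bf q}|)/2$. The quantity of interest is
\begin{equation}
R=\int_0^\Delta dP_+\,h_-=\frac1{P_-}\int_0^{(\Mc)^2}dM_X^2\,h_-
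\qquad(P_-\ \text{fixed}).
\label{Rdef}
\end{equation}

Let $t$ be the corresponding component of $2T^{\mu\nu}$, so that
$h_-=-{\rm Im}\,t/\pi$. At fixed $P_-$ it has the decay cut on the positive
$P_+$ axis. A second cut, from states with two $b$ quarks, requires
$(2M-P_+)(2M-P_-)\gtrsim4M^2$ and lies below $P_+=-P_-$. Therefore
\begin{equation}
R=\frac1{2\pi i}\oint dP_+\,t\,,
\label{contour}
\end{equation}
where the contour runs counterclockwise around the low-mass region from
$\Delta+i0$ to $\Delta-i0$. We make the usual assumption of the inclusive theory
\cite{ope}, namely that $t$ may be replaced by its OPE on this contour.
Violations of this assumption are discussed in Sec.~IV.

It is convenient to use two-component spinors, $J^\mu=u_L^\dagger\bar\sigma^\mu
b_L$, with
\begin{equation}
\bar\sigma\cdot a=\begin{pmatrix}a_-&\tilde a^\dagger\\ \tilde a&a_+\end{pmatrix},
\qquad
\sigma\cdot a=\begin{pmatrix}a_+&-\tilde a^\dagger\\-\tilde a&a_-\end{pmatrix}.
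\end{equation}
The upper and lower components of $u_L$ and $b_L$ are labeled $\up$ and $\dn$.
The function $h_-$ belongs to the transverse helicity that is populated in free
quark decay. Its current is
\begin{equation}
\frac{J^1-iJ^2}{\sqrt2}=-\sqrt2\,u_L^\dagger\Sigma\,b_L
=-\sqrt2\,u_\dn^\dagger b_\up\,,\qquad\Sigma=|\!\dn\rangle\langle\up\!|\,.
\end{equation}
We remove the phase $e^{-im_bv\cdot x}$ from the full QCD field $b$, without
expanding the field. We set $p=m_bv-q$, so that $p_\pm=P_\pm-\bar\Lambda$ with
$\bar\Lambda=M-m_b$, and $\Pi=p+iD$.

At zeroth order in $\alpha_s$ the entire OPE is generated by the $u$ quark
propagator $(\bar\sigma\cdot\Pi)^{-1}$ in the background gluon field. Only its
$\dn\dn$ element is needed. Block inversion, which is valid for noncommuting
entries, gives
\begin{equation}
\left[(\bar\sigma\cdot\Pi)^{-1}\right]_{\dn\dn}=\frac1{p_+-{\cal H}}\,,\qquad
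{\cal H}=-iD_++\tilde\Pi\,\frac1{p_-+iD_-}\,\tilde\Pi^\dagger .
\label{H}
\end{equation}
Since $p$ has no transverse part, $\tilde\Pi$ is a pure covariant derivative.
The essential point is that ${\cal H}$ does not depend on $p_+$. We have
\begin{equation}
t=\frac2M\sum_{n=0}^\infty
\frac{\langle B|b_\up^\dagger\,{\cal H}^n\,b_\up|B\rangle}{p_+^{\,n+1}}\,,
\label{series}
\end{equation}
where $(p_-+iD_-)^{-1}$ is expanded in $iD_-/p_-$. Each term of ${\cal H}$
contains at least one derivative, so a given operator dimension receives finitely
many terms. Equation (\ref{series}) is thus the complete tree-level OPE.

Only $n=0$ has a residue in Eq.~(\ref{contour}). Its operator is
\begin{equation}
b_\up^\dagger b_\up=\tfrac14\,\bar b\,(\gamma^0-\gamma^3)(1-\gamma_5)\,b\,.
\end{equation}
The axial part has no expectation value in a pseudoscalar meson. The vector part
is the conserved $b$ number current, with
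$\langle B|\bar b\gamma^\mu b|B\rangle=2Mv^\mu$ exactly. Hence
$\langle B|b_\up^\dagger b_\up|B\rangle=M/2$, and we arrive at the sum rule
\begin{equation}
R=1+O(\alpha_s)\qquad\text{to all orders in the power expansion.}
\label{sumrule}
\end{equation}
Neither $m_b$ nor any hadronic matrix element appears in the first term, for any
$P_-$ in the range of validity of the OPE. Weak annihilation without a hard gluon
is concentrated at $p^\mu=0$ and does not contribute for $p_-\gg\Lambda_{\rm QCD}$.

The sum rule can be checked against the known power corrections. In the notation
of Ref.~\cite{blnp}, $h_-={\cal F}_1+{\cal F}_2$, and the tree-level results
collected there give
\begin{align}
h_-={}&\hat S+\frac{(\bar\Lambda_\infty-P_+)\hat S+\hat t}{M-P_+}
+\frac{\hat u-\hat v}{P_--P_+}\nonumber\\
&+\left[\frac{2\lambda_1-3\lambda_2}{3(P_--P_+)^2}
-\frac{\lambda_1+3\lambda_2}{3(M-P_+)^2}\right]\hat S+\dots
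\label{check}
\end{align}
Here $\hat S$ is the leading shape function, $\hat t,\hat u,\hat v$ are the
subleading ones, and
$\bar\Lambda_\infty=\bar\Lambda+(\lambda_1+3\lambda_2)/2m_b$. With
$\omega=-p_+$, their moment expansions are \cite{blnp}
\begin{equation}
\hat S=\delta(\omega)+\frac{\lambda_1+3\lambda_2}{2m_b}\delta'(\omega)
-\frac{\lambda_1}6\delta''(\omega),\quad
\hat t=-\hat v=\lambda_2\delta'(\omega),\quad
\hat u=-\frac{2\lambda_1}3\delta'(\omega).
\end{equation}
At fixed $P_-$ the second and third terms of Eq.~(\ref{check}) integrate to
$(\lambda_1+3\lambda_2)/3m_b^2$ and $-(2\lambda_1-3\lambda_2)/3p_-^2$. The last
term cancels both. Equation (\ref{series}) shows that this cancellation persists
at every order.

\section{Corrections to the Integrated Mass Spectrum}

Both corrections calculated here follow from the amplitude for emitting a gluon
with momentum $k$ and real polarization vector $e$,
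\begin{equation}
A=g_s\,\chi_u^\dagger\,T^a\left[\frac{(\bar\sigma\cdot e)\,\Sigma}{p_+}
+\Sigma\,\frac{2m_b\,v\cdot e-(\sigma\cdot k)(\bar\sigma\cdot e)}
{k^2-2m_b\,v\cdot k}\right]\chi_b\,.
\label{amp}
\end{equation}
The two terms describe emission from the $u$ and the $b$ quark. The left-handed
spinor of the $b$ quark is $\chi_b=\sqrt{m_b}\,(\xi_\up,\xi_\dn)^T$, with
$\xi^\dagger\xi=1$.

We begin with the radiative correction at leading power. Define
\begin{equation}
r=\frac{p_+}{p_-}\,,\qquad y=\frac{p_-}{m_b}\,,\qquad\bar r=1-r\,,\qquad
L=\ln\frac1r\,.
\end{equation}
For a real gluon with $k_-=zp_-$ one has $k_\perp^2=z(1-z)p_+p_-$ and
$2v\cdot k=p_-d$, where $d=z+(1-z)r$. The $u$ quark spinor is
$\chi_u^\dagger=\sqrt{l_-}\,(\tilde k/l_-,\,1)$ with $l_-=(1-z)p_-$. In the gauge
$e_-=0$, $e_+=2e_\perp\!\cdot k_\perp/k_-$, Eq.~(\ref{amp}) becomes
\begin{equation}
A=\frac{g_sT^a\sqrt{m_bl_-}}{p_+p_-d}\left\{
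\left[\frac{\tilde e^*\tilde k}{1-z}+(\bar r-yr)\,\tilde e\tilde k^*\right]\xi_\up
-\frac{r}{m_bz}\,\tilde e\,\tilde k^{*2}\,\xi_\dn\right\}.
\end{equation}
The polarization sums are $\sum|\tilde e|^2=2$ and $\sum\tilde e^2=0$, so the
three terms do not interfere after the spin average. The normalization is
$h_-=(2/m_b)\int dz\,\overline{|A|^2}/16\pi^2$. For $p_+>0$ we obtain
\begin{equation}
h_-=\frac{C_F\alpha_s}{4\pi}\frac{\phi}{p_+}\,,\qquad
\phi=2\int_0^1\frac{dz}{d^2}
\left[z+z(1-z)^2(\bar r-yr)^2+(1-z)^3y^2r^3\right],
\end{equation}
with $C_F=4/3$. The integrals are elementary in the variable $d$ and give
\begin{equation}
\phi=\frac{4(1+r)L-\bar r(7+r)}{\bar r^2}
-2yr\,\frac{2(1+2r)L-\bar r(5+r)}{\bar r^3}
+y^2r^2\,\frac{2L-\bar r(3-r)}{\bar r^3}\,.
\label{phi}
\end{equation}
In terms of the invariant functions of De Fazio and Neubert \cite{dfn},
$h_-=(p_-W_1+W_2)/2$. As a check, their expressions and Eq.~(\ref{phi}) both give
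$\phi=1.864$ at $r=0.4$, $y=0.44$.

We now write
\begin{equation}
R=1+\frac{C_F\alpha_s}{4\pi}\,C(r,y)+\dots,\qquad
r=\frac{\Delta-\bar\Lambda}{P_--\bar\Lambda}\,,
\label{R1}
\end{equation}
where $r$ from now on denotes its value at the cut and $m_b$ is the one-loop pole
mass. The function $C$ obeys $r\,\partial C/\partial r=\phi$. The integration
constant contains the virtual correction, which we take from Eq.~(2.17) of
Ref.~\cite{dfn}. Integrating the distributions in that equation up to
$p^2/m_b^2=ry^2$ gives, for $r\to0$,
\begin{align}
C\to{}&-2L^2+7L-\frac{2\pi^2}3+V(y)\,,\\
V(y)={}&-\frac{2(3-2y)}{1-y}\ln y-4\,{\rm Li}_2(1-y)-\frac{2\pi^2}3-5\,.
\end{align}
The solution with this limit is
\begin{align}
C(r,y)={}&-2L^2+\frac{(7+r)L}{\bar r}-4\,{\rm Li}_2(\bar r)
-2yr\,\frac{(2+r)L-3\bar r}{\bar r^2}\nonumber\\
&+y^2r^2\,\frac{L-\bar r}{\bar r^2}+V(y)\,,
\label{C}
\end{align}
as one verifies by differentiation.

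We turn to the four-quark operators. Although of order $\alpha_s$, they arise
from tree diagrams and lack the suppression by a loop factor. The $u$ quark in
Eq.~(\ref{amp}) is now a soft field and the gluon carries the whole momentum,
$k=p$. Writing the amplitude as $g_s\,e\cdot j$, the contribution to $t$ is
\begin{equation}
\delta t=\frac{2g_s^2}{M}\,\frac{\langle B|-j^\dagger\!\cdot j\,|B\rangle}{p_+p_-}\,.
\end{equation}
Equation (\ref{amp}) vanishes for $e=k=p$, so $p\cdot j=0$ and
$-j^\dagger\!\cdot j=|j_\perp|^2+(p_+/p_-)|j_-|^2$. Let
$O_{ss'}=u_s^\dagger T^ab_{s'}$ and $N=p_+p_--m_b(p_++p_-)$. Taking $e$
transverse, and then $e_+=2$ as its only component, we find
\begin{equation}
|j_\perp|^2=2\left|\frac{O_{\up\up}}{p_+}-\frac{p_+O_{\dn\dn}}{N}\right|^2,\qquad
j_-=2\left(\frac1{p_+}+\frac{m_b}N\right)O_{\dn\up}\,.
\end{equation}
The zero of $N$ lies outside the contour. The terms in which the gluon couples
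only to the light quark have double or triple poles and drop out. The
interference terms leave
\begin{equation}
\delta R_{4q}=\frac{2g_s^2}M\left\langle
\frac{2\,(O_{\up\up}^\dagger O_{\dn\dn}+{\rm h.c.})}{m_b\,p_-^2}
-\frac{8\,O_{\dn\up}^\dagger O_{\dn\up}}{p_-^3}\right\rangle .
\end{equation}
With $O^0=u_L^\dagger T^ab_L$ and $O^i=u_L^\dagger\sigma^iT^ab_L$, the standard
color-octet parameters \cite{ns} are given in the heavy quark limit by
$\langle O^{0\dagger}O^0\rangle=f_B^2M^2\epsilon_2/4$ and
$\langle O^{i\dagger}O^j\rangle=\delta^{ij}f_B^2M^2(\epsilon_2-\epsilon_1)/12$.
Since $O_{\up\up,\dn\dn}=(O^0\pm O^3)/2$ and $O_{\dn\up}=(O^1-iO^2)/2$,
\begin{equation}
\delta R_{4q}=\frac{2\pi\alpha_s}3f_B^2M\left[
\frac{\epsilon_1+2\epsilon_2}{m_b\,p_-^2}
+\frac{4(\epsilon_1-\epsilon_2)}{p_-^3}\right].
\label{fourq}
\end{equation}
This is the only tree-diagram correction through dimension six, and it vanishes
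in the vacuum saturation approximation. For the neutral meson the $\epsilon_i$
are replaced by their nonvalence counterparts.

\section{Weighted Decay Width and Determination of $|V_{ub}|$}

The polynomial
\begin{equation}
\kappa(c)=\tfrac34\,(5c^2+2c-1)
\end{equation}
satisfies $\int_{-1}^1dc\,\kappa(c)\,c^n=1$ for $n=0,1,2$. It therefore evaluates
the bracket in Eq.~(\ref{rate}) at $c=1$, where it equals $4h_-$. Choose a bounded
function $g(P_-)\ge0$ of unit area, supported in a closed interval inside
$\Mc<P_-<M$, and define
\begin{equation}
\Gamma_w=\frac{32\pi^3}{G_F^2}\int d\Gamma\;\theta(\Mc-M_X)\,
\frac{g(P_-)\,\kappa(c)}{q^2\,(P_--P_+)^2}\,.
\label{Gw}
\end{equation}
The weight is bounded and contains no hadronic parameter other than $M$.
Equations (\ref{rate}) and (\ref{Rdef}) give
\begin{equation}
|V_{ub}|^2=\frac{\Gamma_w}{\bar R}\,,\qquad\bar R=\int dP_-\,g(P_-)\,R\,,
\label{vub}
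\end{equation}
with $R$ from Eqs.~(\ref{R1}), (\ref{C}) and (\ref{fourq}). Since
$E_\ell\ge(M-P_-)/2$, the usual requirement $E_\ell>1$ GeV has no effect for
$P_-<3.28$ GeV. If a cut restricts $c$ to $[c_0,1]$, one replaces $\kappa(c)$ by
$2\kappa(c')/(1-c_0)$ with $c'=(2c-1-c_0)/(1-c_0)$, and Eq.~(\ref{vub}) is
unchanged.

The OPE requires both $P_--\bar\Lambda$ and $\Delta-\bar\Lambda$ to be large
compared with $\Lambda_{\rm QCD}$. Below the charm threshold this favors
$P_-\approx2.4$ GeV. Table~\ref{tab} evaluates Eq.~(\ref{C}) for three such
points, and for one point that would require a charm subtraction.

\begin{table}[t]
\caption{The sum rule at order $\alpha_s$ for $M=5.28$ GeV, $m_b=4.78$ GeV and
$\alpha_s=0.30$. Masses are in GeV. The last column is the model estimate
(\ref{tail}) and is not included in $R$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$\Mc$&$P_-$&$\Delta$&$r$&$y$&$C$&$R$&$d\ln R/d\ln m_b$&tail\\ \hline
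1.8&2.2&1.47&0.572&0.356&$-0.42$&0.987&$-0.09$&$0.7\%$\\
1.8&2.4&1.35&0.447&0.397&$-1.17$&0.963&$0.02$&$1.3\%$\\
1.8&2.6&1.25&0.355&0.439&$-1.91$&0.939&$0.15$&$2.1\%$\\
3.0&4.0&2.25&0.500&0.732&$-2.63$&0.916&$0.05$&$0.01\%$
\end{tabular}
\end{ruledtabular}
\end{table}

We examine first the sensitivity to $m_b$, which follows from
\begin{equation}
\frac{dC}{dm_b}=\phi\left(\frac1{p_+}-\frac1{p_-}\right)
+y\frac{\partial C}{\partial y}\left(\frac1{p_-}-\frac1{m_b}\right).
\end{equation}
The exponent $d\ln R/d\ln m_b$ does not exceed about $0.15$ in magnitude, and it
changes sign near $P_-=2.4$ GeV. A shift of 50 MeV in $m_b$ changes $|V_{ub}|$ by
less than $0.1\%$. The same shift changes the value extracted from the total width
by $2.6\%$, and that from a $q^2$ cut by about $5\%$.

Next we consider the power corrections of order $\alpha_s$. For the second row of
the table and $f_B=0.19$ GeV, Eq.~(\ref{fourq}) gives
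$\delta R_{4q}=0.08\,\epsilon_1-0.06\,\epsilon_2$. QCD sum rules find the
$\epsilon_i$ compatible with zero within about $0.02$ \cite{bag}, so the effect on
$|V_{ub}|$ is at the level of $0.1\%$.

We have not calculated the one-loop dimension-five terms. Their size can be
estimated by smearing $R$ in $p_+$ with the variance $\mu_\pi^2/3$ of the Fermi
motion, which reproduces the part that is most enhanced at small $p_+$:
\begin{equation}
\delta R\approx\frac{C_F\alpha_s}{4\pi}\,\frac{\mu_\pi^2}{6p_+^2}
\left(r\frac{\partial\phi}{\partial r}-\phi\right).
\end{equation}
For $\mu_\pi^2=0.45$ GeV$^2$ this is about $-1\%$ in the second row and $-0.2\%$
in the fourth. The effect on $|V_{ub}|$ is half as large.

Finally there are effects that no finite order of the OPE describes. The most
obvious one is a nonperturbative tail of the distribution function above
$P_+=\Delta$. As an illustration only, a distribution proportional to
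$P_+^2e^{-3P_+/\bar\Lambda}$ has the fraction
\begin{equation}
e^{-x}\left(1+x+\tfrac12x^2\right),\qquad x=3\Delta/\bar\Lambda\,,
\label{tail}
\end{equation}
beyond the cut. This is $1.3\%$ in the second row, whereas the same mass cut at
$P_-=M$ would lose $29\%$. In this model the tail restores some dependence on
$m_b$, with exponent $0.8$ in the second row and $0.02$ in the fourth.

The tail can also be controlled without a model. The predicted dependence of
$\Gamma_w$ on $\Mc$, and its dependence on the choice of $g$, can be tested with
the data. Moreover, $h_-\ge0$ implies that $R$ grows with the cut. The measured
$\Gamma_w$ may therefore be compared with the theory at the larger cut
$\Delta=P_-$, which gives
\begin{equation}
|V_{ub}|^2\ge\frac{\Gamma_w}{\int dP_-\,g\,R|_{r=1}}\,,\qquad
C(1,y)=8-y+\frac{y^2}2+V(y)\,.
\label{bound}
\end{equation}
At $P_-=2.4$ GeV we find $R|_{r=1}=0.998$ at order $\alpha_s$. The bound on
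$|V_{ub}|$ then lies less than $2\%$ below the value from Eq.~(\ref{vub}). It uses
the OPE only at $|p_+|=p_-=1.9$ GeV and assumes nothing about the spectrum at the
experimental cut. A lower bound is what is needed to decide whether the inclusive
value really exceeds the exclusive one.

The price is statistical. In free quark decay the distribution in $y$ is
$2y^2(3-2y)$, so the window $2.2<P_-<2.6$ GeV holds $6\%$ of the events. The
angular distribution is $(1+c)^2+(1-c^2)/(1-y)$, which gives
$\langle\kappa^2\rangle/\langle\kappa\rangle^2\approx4.9$ at $y=0.4$. With
$N_u$ reconstructed $b\to u$ events in all, the relative error on $|V_{ub}|$ is
about $5/\sqrt{N_u}$, before detector effects and the variation of the weight with
$P_+$. A measurement at the percent level thus needs a few times $10^5$ events.

\section{Conclusion and Discussion}

We have shown that one helicity component of the hadronic invariant mass spectrum,
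integrated at fixed $P_-$, is normalized by $b$ number conservation to all orders
of the tree-level OPE. Earlier relations for $|V_{ub}|$ removed the shape functions
at leading or first subleading order. Here $m_b$ and all tree-level bilinear power
corrections cancel together, in an observable built from semileptonic events below
the charm threshold. The mean value of the distribution function, which dominated
the error in Ref.~\cite{jin}, survives only in the radiative correction and in the
tail beyond the cut.

The order-$\alpha_s$ and four-quark corrections are given in Eqs.~(\ref{C}) and
(\ref{fourq}). For $\Mc=1.8$ GeV the former changes $|V_{ub}|$ by $1$--$3\%$. The
remaining nonperturbative effects are estimated to be about $1\%$ or less, although
the estimate of the tail is model dependent.

We do not quote a total theoretical error, and we do not claim that the one-loop
formula is already more accurate than the $2\%$ of Ref.~\cite{belle2}. The scales
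involved are only 1--2 GeV, and the two-loop term may be comparable to the one-loop
term. No new diagrams are needed to settle this. The higher orders of $R$ and its
complete dimension-five correction are one-dimensional integrals of the structure
functions of Refs.~\cite{n3lo,cgn}.

The argument of Sec.~II does not require a massless final quark. With a mass,
$p_+$ enters the Dirac operator only on the diagonal of two of its four components.
Eliminating the other two again gives $(p_+-{\cal H})^{-1}$, with a $2\times2$
matrix ${\cal H}$ independent of $p_+$, and the residue is unchanged. Equation
(\ref{sumrule}) therefore also holds for $\bar B\to X_c\ell\bar\nu$, with a
different radiative correction, when the cut lies well above the charm resonances.
The method can thus be tested on the much larger $b\to c$ sample, where it gives
$|V_{cb}|$ with no tree-level dependence on $m_b$, $m_c$ or the heavy-quark
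parameters.

\end{document}
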